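\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.5in]{geometry}
\usepackage{hyperref}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\vv}{\mathfrak{v}}
\newcommand{\Cone}{\mathrm{C}}
\newcommand{\OCone}{\mathring{\mathrm{C}}}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\In}{in}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Span}{span}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Generic tropical initial ideals by linear algebra]{Generic tropical initial ideals of Cohen-Macaulay algebras by linear algebra}
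\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of the theorems of Kaveh, Manon and Murata on generic presentations of a graded Cohen-Macaulay algebra $R$. The proof rests on the freeness of $R$ over a linear system of parameters. One monomial basis yields their formulas for the tropical initial ideals and the weight quasivaluations. One characteristic polynomial shows that, when $R$ is a domain, the initial ideals are prime in codimension $1$. The argument works in every characteristic, and it quotes no Bertini theorem and no result on Gr\"obner or Khovanskii bases.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\kk$ be an algebraically closed field and let $I$ be a homogeneous ideal in $\kk[\bx]=\kk[x_1,\ldots,x_n]$. Each weight $w\in\RR^n$ degenerates $I$ to an initial ideal $\In_w(I)$, and one would like to know when this ideal is prime. Prime initial ideals on maximal cones of the tropical variety give toric degenerations \cite{KM}, and those in codimension $1$ give degenerations to varieties with a torus action of complexity one \cite{KMM1}.

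R\"omer and Schmitz determined the tropical variety of an ideal in generic coordinates \cite{RS1}, and its fan structure when the quotient ring is Cohen-Macaulay \cite{RS2}. In that case Kaveh, Manon and Murata \cite{KMM2} computed all the tropical initial ideals and their quasivaluations, and proved that for a domain these ideals are prime in codimension $1$. The purpose of this paper is to give a simpler proof of their results.

We first fix notation. The \emph{weight} of a monomial is $\wt(\bx^\alpha)=\langle w,\alpha\rangle$. The initial form $\In_w(f)$ consists of the terms of $f$ of least weight, and the initial forms of the elements of $I$ generate $\In_w(I)$. The tropical variety $\Trop(I)$ is the set of $w$ for which no monomial lies in $\In_w(I)$. Let $\min(w)$ be the least coordinate of $w$ and put $A(w)=\{i \mid w_i>\min(w)\}$. For a proper subset $A$ of $[n]=\{1,\ldots,n\}$ and an integer $r$, set
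\[
\Cone_A=\{w\mid A(w)\subseteq A\},\quad \OCone_A=\{w\mid A(w)=A\},\quad \WW^n_r=\{w\mid |A(w)|<r\}.
\]
The cone $\Cone_A$ has dimension $|A|+1$ and relative interior $\OCone_A$.

Hypersurfaces show what to expect. If $f$ is a form and $w\in\OCone_A$, then $\In_w(f)$ is obtained by setting $x_i=0$ for $i\in A$, provided that the result is nonzero. Thus the degeneration is a cone over a linear section. The same is true for any Cohen-Macaulay algebra in generic coordinates.

Fix a homogeneous ideal $J$ such that $\kk[\bx]/J$ is Cohen-Macaulay of dimension $d\geq 1$. Let $I=g\circ J$, where $g$ lies in a suitable dense open subset of $\GL_n(\kk)$ depending only on $J$. Write $\pi\colon\kk[\bx]\to R=\kk[\bx]/I$ for the quotient map and $y_i=\pi(x_i)$. The weight quasivaluation $\vv_w$ on $R$, its associated graded algebra $\gr_w(R)$, the $y_i$-adic order $\ord_i$ and the operations $\oplus$, $\odot$ are recalled in Section \ref{sec-quasi}. The next three statements are Theorem 1.1, Corollary 1.2 and Theorem 1.3 of \cite{KMM2}.

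\begin{theorem}\label{thm-gr}
Let $A\subsetneq[n]$ with $|A|\leq d$. Then:
\begin{enumerate}
\item $\gr_w(R)\cong (R/\langle y_i\mid i\in A\rangle)[t_i\mid i\in A]$ for all $w\in\OCone_A$,
\item $\vv_w=(\min(w)\odot\deg)\oplus\bigoplus_{i\in A}\big((w_i-\min(w))\odot\ord_i\big)$ for all $w\in\Cone_A$, with the sum taken in any order and with any bracketing.
\end{enumerate}
\end{theorem}

Let $I_A\subset\kk[x_j\mid j\notin A]$ be the image of $I$ under the substitution $x_i=0$, $i\in A$. This ideal presents $R/\langle y_i\mid i\in A\rangle$.

\begin{corollary}\label{cor-in}
For $A$ as above and $w\in\OCone_A$ we have $\In_w(I)=I_A\kk[\bx]$.
\end{corollary}

\begin{theorem}\label{thm-prime}
All the ideals $\In_w(I)$ with $w\in\WW^n_d$ are radical if and only if $J$ is radical. For $d\geq2$, all the ideals $\In_w(I)$ with $w\in\WW^n_{d-1}$ are prime if and only if $J$ is prime.
\end{theorem}

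An ideal is \emph{well-poised} if its initial ideals at all points of its tropical variety are prime. We also recover \cite[Corollaries 1.4 and 1.6]{KMM2}, together with the Cohen-Macaulay case of the description of $\Trop(I)$ in \cite{RS1}.

\begin{corollary}\label{cor-poised}
We have $\Trop(I)=\WW^n_d$. If $J$ is prime, so is $\In_w(I)$ for every $w$ in a Gr\"obner cone of codimension $1$ in $\Trop(I)$. The ideal $I$ is well-poised exactly when it is generated by linear forms.
\end{corollary}

\begin{remark}
Theorem 1.1 of \cite{KMM2} is printed with the hypotheses $|A^c|\leq n-d+1$ and $w\in\Cone_A$. The inequality is a misprint for $|A^c|\geq n-d+1$, that is, $|A|\leq d-1$: part (1) fails for $|A|>d$ by dimension. Part (1) also needs the relative interior, as $w=0$ shows for a smooth conic. Our conditions on $d$ only say that the sets of weights in Theorem \ref{thm-prime} are nonempty. The equivalences need this, as $J=\langle x_1x_2\rangle\subset\kk[x_1,x_2]$ shows.
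\end{remark}

The only earlier proof of these theorems that we know is the original one. It obtains good linear sections from the Kleiman-Bertini theorem, Bertini's theorems for hyperplanes, generic flatness, an openness theorem of Benoist and Serre's criterion. It then treats $(0,1)$-weights by a theorem of Rees, and reaches the other weights through Khovanskii bases and the Gr\"obner fan. We use none of these. Theorem \ref{thm-gr} and Corollary \ref{cor-in} are read off from a single basis of $R$, which is adapted to all the quasivaluations involved. For Theorem \ref{thm-prime}, freeness lets us replace $R$ by the characteristic polynomial of a linear form. Taking a linear section then amounts to setting variables equal to zero in this polynomial, which brings us back to the hypersurface case.

The ingredients have the following sources. The basis is a Hironaka decomposition. The observation that monomials in the variables outside $A$ have least weight is used in \cite[Lemma 4.5, Proposition 4.6]{RS2} with reverse lexicographic Gr\"obner bases, in the tradition of Bayer and Stillman \cite{BS}. Lemma \ref{lem-formal} collects two formal facts from \cite{KM,KMM2}, which we reprove. Representing a variety by the characteristic polynomial of a linear form goes back to Kronecker; see \cite{DL,GM}. Lemma \ref{lem-plane} is a case of Bertini's irreducibility theorem, and its proof by a power series root and a nonzero minor follows Kaltofen \cite{Kal}; see also \cite[Section 2]{BK}. The dimension count in Proposition \ref{prop-sections} is classical. For Bertini's theorems in general, see \cite{Jou,Kol}.

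\section{Quasivaluations and adapted bases}\label{sec-quasi}

A quasivaluation $\vv$ on $R$ is determined by the decreasing filtration $F_r(\vv)=\{f\mid \vv(f)\geq r\}$, $r\in\RR$. Those in Theorem \ref{thm-gr} are defined as follows, where $m$ runs over the nonnegative integers:
\begin{align*}
F_r(\vv_w)&=\Span\{\pi(\mu)\mid \mu\text{ a monomial with }\wt(\mu)\geq r\},\\
F_r(c\odot\deg)&=\textstyle\sum_{cm\geq r}R_m \qquad (c\in\RR),\\
F_r(c\odot\ord_i)&=\textstyle\sum_{cm\geq r}y_i^mR \qquad (c\geq 0),\\
F_r(\vv\oplus\vv')&=\textstyle\sum_{s\in\RR}F_s(\vv)\cap F_{r-s}(\vv').
\end{align*}
We write $\gr_w(R)=\bigoplus_r F_r(\vv_w)/F_{>r}(\vv_w)$, where $F_{>r}=\bigcup_{s>r}F_s$.

A vector space basis of $R$ is \emph{adapted} to $\vv$ if each $F_r(\vv)$ is spanned by a subset of it. In that case $\vv$ is determined by its values on the basis, and the basis induces a basis of the associated graded algebra.

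\begin{lemma}\label{lem-formal}
\textup{(1)} Sending each monomial $\mu$ to the class of $\pi(\mu)$ in degree $\wt(\mu)$ induces an isomorphism $\kk[\bx]/\In_w(I)\cong\gr_w(R)$.

\textup{(2)} A basis adapted to $\vv$ and $\vv'$ is adapted to $\vv\oplus\vv'$, and $(\vv\oplus\vv')(b)=\vv(b)+\vv'(b)$ for each of its elements $b$.
\end{lemma}

\begin{proof}
(1) The map $\kk[\bx]\to\gr_w(R)$ is a surjective homomorphism, graded by weight. A nonzero polynomial whose terms all have weight $r$ lies in the kernel exactly when it differs from an element of $I$ by terms of larger weight, that is, when it is the initial form of an element of $I$.

(2) The space $F_s(\vv)\cap F_{r-s}(\vv')$ is spanned by the $b$ with $\vv(b)\geq s$ and $\vv'(b)\geq r-s$. Hence the sum over $s$ is spanned by the $b$ with $\vv(b)+\vv'(b)\geq r$.
\end{proof}

\section{Proof of the main theorems}

Let $V$ be the space of linear forms in $\kk[\bx]$. A tuple $\ell=(\ell_1,\ldots,\ell_d)\in V^d$ is a \emph{system of parameters} if $R/\langle\ell\rangle$ is finite dimensional. By Noether normalization this holds for general $\ell$, meaning for all $\ell$ in some dense open set. Since $R$ is Cohen-Macaulay, every system of parameters is a regular sequence \cite[Chapter I, Theorem 5.9]{Sta}. We use regularity in the following form.
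\begin{itemize}
\item[(F)] If $\ell_1,\ldots,\ell_r\in V$ is a regular sequence on $R$, and homogeneous elements $b_j$ lift a basis of $R/\langle\ell_1,\ldots,\ell_r\rangle$, then the products $\ell_1^{a_1}\cdots\ell_r^{a_r}b_j$ form a basis of $R$.
\end{itemize}
Indeed, for $r=1$ and $W=\Span\{b_j\}$ we have $R=W\oplus\ell_1R=W\oplus\ell_1W\oplus\ell_1^2W\oplus\cdots$, and the general case follows by induction.

The isomorphism $R\cong\kk[\bx]/J$ carries $y_1,\ldots,y_n$ to the classes of $g^{-1}x_1,\ldots,g^{-1}x_n$, a general basis of $V$. So if a property of $\kk[\bx]/J$ holds for general $\ell\in V^d$, then for general $g$ it holds in $R$ for each of the finitely many tuples $(y_{i_1},\ldots,y_{i_d})$ with distinct indices. In particular, we may assume that any $d$ or fewer of the $y_i$ form a regular sequence. The first theorem needs nothing more.

\begin{proof}[Proof of Theorem \ref{thm-gr} and Corollary \ref{cor-in}]
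Choose a set $M$ of monomials in the variables $x_j$, $j\notin A$, which maps to a basis of $R/\langle y_i\mid i\in A\rangle$, and let
\[
\BB=\Big\{\nu\prod_{i\in A}x_i^{a_i}\ \Big|\ \nu\in M,\ a_i\geq0\Big\}.
\]
By (F), $\pi(\BB)$ is a basis of $R$. Let $w\in\Cone_A$. We claim that for every monomial $\mu$, the expansion of $\pi(\mu)$ in this basis involves only $b\in\BB$ with $\wt(b)\geq\wt(\mu)$. If $\mu$ contains no $x_i$ with $i\in A$, this holds because $\mu$ has the least weight of any monomial of its degree. The general case follows on multiplying by the $x_i$, $i\in A$, since these map $\BB$ into itself. Therefore
\[
F_r(\vv_w)=\Span\{\pi(b)\mid b\in\BB,\ \wt(b)\geq r\}.
\]
In other words, $\pi(\BB)$ is adapted to $\vv_w$, and $\vv_w(\pi(b))=\wt(b)$.

The basis is homogeneous, and for $i\in A$ the ideal $y_i^mR$ is spanned by $y_i^m\pi(\BB)$, the set of basis elements with $a_i\geq m$. So $\pi(\BB)$ is adapted to each summand on the right of (2). By Lemma \ref{lem-formal}(2) it is adapted to their sum, whose value on $\pi(b)$ is
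\[
\min(w)\deg(b)+\sum_{i\in A}(w_i-\min(w))\,a_i=\wt(b).
\]
This proves (2).

Now let $w\in\OCone_A$. Setting $x_i=0$ for $i\in A$ in a form $f\in I$ gives either $0$ or $\In_w(f)$, so $I_A\kk[\bx]\subseteq\In_w(I)$. With Lemma \ref{lem-formal}(1) we obtain a surjection
\[
(R/\langle y_i\mid i\in A\rangle)[x_i\mid i\in A]=\kk[\bx]/I_A\kk[\bx]\longrightarrow\kk[\bx]/\In_w(I)\cong\gr_w(R).
\]
The set $\BB$ gives a basis of the source by construction, and of the target because $\pi(\BB)$ is adapted. Hence the map is an isomorphism, which proves (1) and the corollary.
\end{proof}

For Theorem \ref{thm-prime} we must study the quotients
\[
R^{[m]}_\ell=R/\langle\ell_{m+1},\ldots,\ell_d\rangle,\qquad 1\leq m\leq d,
\]
where $\ell$ is a system of parameters. Let $z_i$ act on $R$ as $\ell_i$. By (F), $R$ is a free $\kk[z_1,\ldots,z_d]$-module with a homogeneous basis $b_1,\ldots,b_e$. Given $h\in V$, let
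\[
\chi_\ell(T,z_1,\ldots,z_d)=\det(T-h)
\]
be the characteristic polynomial of multiplication by $h$ on this module. The $(i,j)$ entry of the matrix has degree $1+\deg b_j-\deg b_i$, so $\chi_\ell$ is a form of degree $e$ containing $T^e$. The ring $R^{[m]}_\ell$ is free over $\kk[z_1,\ldots,z_m]$ on the same basis, and the characteristic polynomial of $h$ on it is
\[
\chi^{[m]}_\ell=\chi_\ell(T,z_1,\ldots,z_m,0,\ldots,0).
\]
Factors of a polynomial monic in $T$ are monic in $T$ up to scalars. Such a polynomial is therefore squarefree, or irreducible, as soon as it becomes so after some of the $z_i$ are specialized.

\begin{lemma}\label{lem-char}
Suppose that $\chi^{[m]}_\ell$ is squarefree. Then $R^{[m]}_\ell$ is reduced, and it is a domain if and only if $\chi^{[m]}_\ell$ is irreducible.
\end{lemma}

\begin{proof}
Let $K=\kk(z_1,\ldots,z_m)$. Being free, $R^{[m]}_\ell$ embeds in its localization $L=R^{[m]}_\ell\otimes_{\kk[z_1,\ldots,z_m]}K$, so it is reduced, or a domain, exactly when $L$ is. By Gauss's lemma $\chi^{[m]}_\ell$ has the same factorization over $K$. As it is squarefree, it is the minimal polynomial of $h$ in $L$. Since $\dim_KL=e$, we get $L\cong K[T]/\langle\chi^{[m]}_\ell\rangle$.
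\end{proof}

The next lemma will supply one $\ell$ for which $\chi^{[2]}_\ell$ is irreducible, and the one after it shows that one is enough. In both, $d\geq2$.

\begin{lemma}\label{lem-plane}
Let $z=(z_2,\ldots,z_d)$, and let $f\in\kk[T,z]$ be an irreducible polynomial of total degree $e$ containing $T^e$. If $f(T,0)$ has a simple root, then $f(T,sc)\in\kk[T,s]$ is irreducible for general $c\in\kk^{d-1}$.
\end{lemma}

\begin{proof}
By Hensel's lemma, $f$ has a root $T=\beta(z)$ in $\kk[[z]]$. Since $f$ is irreducible, the series $z^a\beta(z)^j$ with $j<e$ are linearly independent over $\kk$. Let $v=(v_2,\ldots,v_d)$ be new variables. Then the series
\[
v^as^i\beta(sv)^j=s^{\,i-|a|}\cdot(sv)^a\beta(sv)^j\qquad(j<e)
\]
are also independent over $\kk$. Indeed, grade by the degree in $s$ minus the degree in $v$. A relation splits into relations with $i-|a|$ constant, and each of these is a relation among the $z^a\beta(z)^j$ with $z=sv$.

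Thus the $e^2$ series $s^i\beta(sv)^j\in\kk[v][[s]]$ with $0\leq i,j<e$ are independent over $\kk[v]$, and the matrix of their coefficients has a nonzero $e^2\times e^2$ minor $D(v)$. If $D(c)\neq0$, no nonzero polynomial in $\kk[T,s]$ of total degree less than $e$ vanishes at $T=\beta(sc)$. But some irreducible factor of $f(T,sc)$ does vanish there, so this factor has degree $e$.
\end{proof}

\begin{lemma}\label{lem-open}
For fixed $h$, the systems of parameters $\ell$ with $\chi^{[2]}_\ell$ irreducible form an open subset of $V^d$.
\end{lemma}

\begin{proof}
Take the basis $b_1,\ldots,b_e$ belonging to one system of parameters, and let $N>\max_j\deg b_j$. For $\ell$ in an open neighborhood of that system, the products $\ell^ab_j$ of degree at most $N$ remain a basis of $R_{\leq N}$. Those with $a\neq0$ span $\langle\ell\rangle_{\leq N}$, which thus contains $R_N$. So $\ell$ is a system of parameters, and the $b_j$ lift a basis of $R/\langle\ell\rangle$. Expanding the $hb_j$ in these products by Cramer's rule, we see that the coefficients of $\chi_\ell$ are regular functions of $\ell$. Finally, the reducible ternary forms of degree $e$ are closed in the projective space of all such forms, being the images under multiplication of finitely many products of projective spaces.
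\end{proof}

\begin{proposition}\label{prop-sections}
Let $\ell\in V^d$ be general. If $R$ is reduced, so is $R^{[m]}_\ell$ for $1\leq m\leq d$. If $R$ is a domain, so is $R^{[m]}_\ell$ for $2\leq m\leq d$.
\end{proposition}

\begin{proof}
Suppose that $R$ is reduced and let $X=\Proj(R)$. The pairs $(p,(\ell_2,\ldots,\ell_d))\in X\times V^{d-1}$ with all $\ell_i(p)=0$ form a vector bundle $Z$ of rank $(n-1)(d-1)$ over $X$, so $\dim Z=n(d-1)=\dim V^{d-1}$. Call a pair \emph{transverse} if the differentials of $\ell_2,\ldots,\ell_d$ span the cotangent space of $X$ at $p$. This is an open condition, given by the rank of a Jacobian matrix. It is satisfied by some pair over each smooth point, and smooth points are dense in $X$. The other pairs therefore form a set of dimension less than $\dim V^{d-1}$, which cannot dominate $V^{d-1}$.

It follows that for general $\ell$ the finite scheme $\Proj(R^{[1]}_\ell)$ has zero tangent spaces. Its coordinate ring $R^{[1]}_\ell/\langle\ell_1-1\rangle$, of vector space dimension $e$, is then the ring of functions on $e$ distinct points of $\kk^n$. Choose $h\in V$ with distinct values at these points. These values are the roots of $\chi_\ell(T,1,0,\ldots,0)$. Hence every $\chi^{[m]}_\ell$ is squarefree, and Lemma \ref{lem-char} gives the first assertion.

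Now let $R$ be a domain with $d\geq2$, and fix one such $\ell$ and $h$. By Lemma \ref{lem-char} with $m=d$, the form $\chi_\ell$ is irreducible, and hence so is its dehomogenization at $z_1=1$. Lemma \ref{lem-plane} gives $c$ with $c_2\neq0$ such that $\chi_\ell(T,1,c_2s,\ldots,c_ds)$ is irreducible. Define a system of parameters $\ell'$ with the same span as $\ell$ by
\[
\ell_1=\ell_1',\qquad \ell_2=c_2\ell_2',\qquad \ell_i=\ell_i'+c_i\ell_2'\quad(i\geq3).
\]
Then $\chi^{[2]}_{\ell'}=\chi_\ell(T,z_1,c_2z_2,\ldots,c_dz_2)$ is irreducible, so the open set in Lemma \ref{lem-open} is nonempty. On that set $\chi^{[m]}$ is irreducible for all $m\geq2$, and Lemma \ref{lem-char} gives the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-prime}]
Choose $g$ so that Proposition \ref{prop-sections} applies to every ordered choice of $d$ of the $y_i$. Then $R/\langle y_i\mid i\in A\rangle$ is reduced if $J$ is radical and $|A|\leq d-1$, and is a domain if $J$ is prime and $|A|\leq d-2$. By Corollary \ref{cor-in} with $A=A(w)$, the ring $\kk[\bx]/\In_w(I)$ is a polynomial ring over this quotient, so it has the same property. For the converses take $w=0$, where $\In_w(I)=I$.
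\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-poised}]
Let $A=A(w)$. If $|A|<d$, each $y_j$ with $j\notin A$ is a nonzerodivisor modulo $\langle y_i\mid i\in A\rangle$. By Corollary \ref{cor-in} every variable is then a nonzerodivisor modulo the proper ideal $\In_w(I)$, so $w\in\Trop(I)$. If $|A|\geq d$, then $I_A$ has finite colength and so contains a monomial. The inclusion $I_A\subseteq\In_w(I)$ did not use the size of $A$, so $w\notin\Trop(I)$. Thus $\Trop(I)=\WW^n_d$.

For $|A|=d-1$ the initial ideal is constant on the $d$-dimensional set $\OCone_A$, so no Gr\"obner cone of smaller dimension meets this set. Cones of codimension $1$ in $\Trop(I)$ therefore lie in $\WW^n_{d-1}$, and Theorem \ref{thm-prime} applies.

If $I$ is linear, then each $I_A\kk[\bx]$ is linear and hence prime. Conversely, let $I$ be well-poised and $|A|=d-1$. Then $R/\langle y_i\mid i\in A\rangle$ is a one-dimensional graded domain generated in degree $1$, so it is $\kk[t]$. Hence $R$ is generated by $d$ linear forms. They are algebraically independent because $\dim R=d$, so $I$ is linear.
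\end{proof}

\end{document}
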